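# Sweeping Law for the Modulus of Vorticity Fourier Modes in Navier–Stokes Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic scattering experiments show that the modulus of a spatial Fourier mode of vorticity decorrelates in a time inversely proportional to the wave-number $Q$, although uniform sweeping acts only on the phase. We derive this law from the Navier–Stokes equations, for stationary homogeneous flows observed through a Gaussian scattering volume. The hypotheses concern equal-time statistics only and allow for intermittency. No closure, Gaussian statistics or independence between scales is assumed. The normalized auto-covariance of the modulus, averaged over a band of wave-vectors, satisfies
$$c\,(QV\tau)^2\le 1-C_{\rho\rho}(\tau)\le C\,(QV\tau)^2\qquad\text{for } QV|\tau|\le1,$$
with constants independent of the wave-number and of the viscosity. Here $V$ is the velocity difference across the scattering volume, not the rms velocity. Under the same hypotheses, the reported $R_\lambda^{-1/4}$ decrease of the correlation time relative to the sweeping time cannot be an asymptotic law. We also identify the Doppler line, with an error bound, as an enstrophy-weighted velocity distribution.

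## 1. Introduction

Poulain, Mazellier, Gervais, Gagne and Baudet [1] used ultrasound scattering to follow single spatial Fourier modes of vorticity in turbulent jets. They found that the modulus of a mode has a short correlation time $\tau_s$, proportional to the sweeping time $\tau_{sweep}=2\pi/(U_{rms}Q)$. The aim of this paper is to derive that scaling from the equations of motion and to determine which velocity enters it.

We first describe the scattered signal and the conditions placed on the flow. We then show that a mode seen through a small window simply rotates at the local Doppler frequency. From this we obtain upper and lower bounds on the decorrelation of the modulus. Their consequences for the scale and Reynolds dependence of $\tau_s$ are discussed last.

### 1.1 Sweeping of phases and of amplitudes

In the random sweeping model of Kraichnan [2] and Tennekes [3], the small scales are carried by a uniform velocity that is independent of them (see also [4, 5]). Chen and Kraichnan [6] supported this picture with estimates on the band-passed equations. The same time scale has since been obtained from a large wave-number expansion of the functional renormalization group [7], and from the direct-interaction closure (see [8] for a recent study). These results concern the complex mode. Rigorous work on the Euler equations gives upper bounds on rates of change in time [9, 10].

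The modulus is less well understood. Its $1/Q$ law was confirmed in [11], and amplitude changes are known to contribute to spectral broadening [12]. Gorbunova et al. [13] examined modulus correlations in simulations. They noted the lack of a theory and suggested that spatial variations of the sweeping velocity are responsible. That mechanism is familiar in homodyne light scattering, where the intensity responds to velocity differences across the illuminated volume [14].

The optical argument relies on independently placed seed particles. Vorticity is determined by the velocity that carries it, so no such independence is available here. The main difficulty is to show that the contributions from different parts of the volume cannot combine so as to keep the modulus constant. To our knowledge, no such lower bound has been derived from the Navier–Stokes equations.

### 1.2 The scattered signal

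In the Born approximation, the demodulated scattered pressure is proportional to a windowed Fourier transform of the vorticity component $\Omega_\perp=e\cdot\operatorname{curl}u$, where $e$ is the unit normal to the scattering plane [15, 1]. We take Gaussian windows $g_\ell(y)=(\pi\ell^2)^{-3/4}e^{-|y|^2/2\ell^2}$ and set
$$z_\ell(x,q,t)=\int g_\ell(y)\,e^{-iq\cdot y}\,\Omega_\perp(x+y,t)\,dy .\tag{1}$$
The scattering volume has size $L$, and the measured modulus is $\rho(q,t)=|z_L(0,q,t)|$. Omitted positions and times are zero.

Fix a wave-vector $q_0\perp e$, with $Q=|q_0|$, and let $B_a$ be the ball $|q-q_0|\le aQ$. Correlations are averaged over the band $B=B_\beta$, where $\beta\in(0,1/8]$ is fixed but as small as we like.

We write $\langle\cdot\rangle$ for the ensemble mean and $\|X\|_p=\langle|X|^p\rangle^{1/p}$. The symbols $\langle\cdot\rangle_B$ and $\|\cdot\|_{p,B}$ include a uniform average over $q\in B$. A superscript star denotes complex conjugation.

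### 1.3 Spatial filtering and change of window

We use three standard facts. The first is Plancherel's identity,
$$\int\Big|\int X(y)e^{-iq\cdot y}dy\Big|^2dq=(2\pi)^3\int|X(y)|^2dy .\tag{2}$$

The second concerns a Fourier multiplier $M(k)$ acting on homogeneous fields. Its norm for $\|\cdot\|_p$ is at most the $L^1$ norm of its kernel. By the Cauchy–Schwarz inequality and (2), this is at most
$$C\sum_{|\alpha|\le2}Q^{|\alpha|-3/2}\,\|\partial^\alpha M\|_{L^2(\mathbb R^3)} .\tag{3}$$

The third follows because (1) is the multiplier $\hat g_\ell(k-q)$. For $\ell\le L$, the correlations $\mathcal C_\ell(q,\tau)=\langle z_\ell(q,\tau)z_\ell^*(q,0)\rangle$ of a homogeneous field satisfy
$$\mathcal C_\ell(q,\tau)=\int\mathcal C_L(q+k,\tau)\,\Gamma_\ell(dk),\tag{4}$$
where $\Gamma_\ell$ is the centered Gaussian law with variance $(\ell^{-2}-L^{-2})/2$ in each coordinate.

## 2. Flow Conditions

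### 2.1 Equal-time hypotheses

Let $(u,p,f)$ be measurable random fields on $\mathbb R^3\times\mathbb R$, jointly homogeneous and stationary. Suppose that $\|u\|_4$, $\|p\|_2$ and $F=\|f\|_2$ are finite, and that in the sense of distributions
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=\operatorname{div}f=0,\qquad\nu\ge0 .\tag{5}$$
A mean flow is allowed, and isotropy is not required.

Fix a velocity $V$ and constants $K\ge1$ and $0\le 2m<h\le1$. We assume the following.

**(H1) Velocity increments.** For $|r|\le L$,
$$\|u(r)-u(0)\|_4\le V(|r|/L)^h .$$

**(H2) Velocity difference across the volume.** Let $x,x'$ be independent uniform points of a ball of diameter $L$, independent of the flow. For every unit vector $n$,
$$\mathbb P\big(|n\cdot(u(x)-u(x'))|\le V/K\big)\le 1/16 .$$

**(H3) Size of the modes.** There is a number $Z\ge K^{-1}VQ^{-1/2}(QL)^{-h-m}$ such that, for $1/Q\le\ell\le L$,
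$$\|z_\ell(q)\|_4\le KZ(L/\ell)^m\quad(q\in B_{3/4}),\qquad \mathbb P\big(|z_\ell(q)|\ge Z(\ell/L)^m\big)\ge\tfrac12\quad(q\in B).$$

Together, (H1) and (H2) say that $V$ is the typical velocity difference over a distance $L$. In (H3), $Q^2Z^2$ is the level of the enstrophy spectrum and $m$ measures intermittency. Kolmogorov 1941 scaling corresponds to $h=1/3$ and $m=0$, with the $Q^{1/3}$ spectrum reported in [1].

The condition $2m<h$ leaves room for the observed intermittency. The flatness of vorticity modes was found to vary as $\ell^{-0.24}$ [16], which corresponds to $m=0.06$, whereas $h/2\simeq0.15$. In a log-normal cascade the same $m$ governs the median. We know of no direct measurement of the median.

### 2.2 The small parameter

With $U=V+\|u\|_4$, put
$$\varepsilon=(QL)^{-(h-m)}+\frac{U}{VQL}+\frac{\nu Q}{V}+\frac{FL}{V^2}(QL)^{h+m-1}.\tag{6}$$
The four terms compare the rates of local straining, transit through the volume, viscous decay and forcing with the rate $QV$. Suppose that $L$ is of the order of the integral scale, that $U\sim V$ and $F\sim V^2/L$, and that $h+m<1$. Then $\varepsilon$ is small for all $Q\gg1/L$ up to the Kolmogorov wave-number.

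From now on $c$, $C$ and $\varepsilon_0$ are positive constants that depend only on $K,h,m,\beta$. In the derivations we use units with $L=V=1$ and assume $\varepsilon\le1$. Then
$$Q\ge1/\varepsilon,\qquad 1\le U\le\varepsilon Q,\qquad\nu\le\varepsilon/Q,\qquad F\le\varepsilon Q^{1-h-m},\qquad Z\ge Q^{-2}/K.\tag{7}$$

By (H1) and the triangle inequality,
$$\|u(y)-u(0)\|_4\le2\ell^h(1+|y|/\ell)\qquad(y\in\mathbb R^3,\ 0<\ell\le1).\tag{8}$$
We also have
$$\|z_1(q+k)\|_2\le CZ(1+|k|)^4\qquad(q\in B,\ k\in\mathbb R^3).\tag{9}$$
For $|k|\le Q/2$ this follows from (H3). For larger $k$, integration by parts in (1) gives the bound $CU(1+|q+k|)$, and (7) applies.

### 2.3 A family of exact solutions

The following example shows that the hypotheses are compatible with (5) as $\varepsilon\to0$. Its force acts also at small scales, so it is not a model of the cascade. It is not used later.

Let $v(x)$ be a steady, centered, isotropic, solenoidal Gaussian field, with a smooth non-zero spectrum in $|k|\le1$. Let $W$ be an independent circular white noise with values in $\mathbb C^3$. Let $\alpha$ be a smooth function with compact support, equal to 1 on $[1/8,2]$. With $b=Q^{-1/2}$, set $u=v+u'$, where
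$$u'(x,t)=Q^{-17/6}\operatorname{curl}\operatorname{Re}\iint g_b(x-y)\,\alpha(|k|/Q)\,e^{ik\cdot(x-v(y)t)}\,W(dy,dk).$$

Multiplying $W$ by phases leaves its law unchanged. Hence $u$ is stationary and homogeneous, and at each instant $u'$ is Gaussian and independent of $v$.

The rms values of $u'$ and $\nabla u'$ are $O(Q^{-1/3})$ and $O(Q^{2/3})$. The spectral density of $e\cdot\operatorname{curl}u'$ is $O(Q^{-5/3})$ everywhere, and is of this exact order on $B_{1/4}$. By Gaussianity, (H1)–(H3) hold for large $Q$ with $L=1$, $h=1/3$, $m=0$, and fixed $V$ and $K$.

Define $p$ and $f$ by (5). Differentiation under the integral gives
$$\|(\partial_t+v\cdot\nabla)u'\|_2=O\big(Q^{-1/3}(Qb+1/b)\big)=O(Q^{1/6}).$$
For $\nu\le Q^{-4/3}$, the other terms of (5) are $O(Q^{1/3})$. Thus $F=O(Q^{1/3})$ and $\varepsilon=O(Q^{-1/3})$.

## 3. Spectral Analysis and Doppler Shift

### 3.1 Band-passed vorticity

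Choose a smooth cut-off $\chi(k)$, a fixed radial function of $(k-q_0)/Q$, equal to 1 on $B_{1/4}$ and supported in $B_{3/8}$. Let $w$ be $\Omega_\perp$ filtered by $\chi$, and let $\tilde z_\ell$ be its transform (1). Put $S=Q^{3/2}Z$, so that $Q^{1-h-m}\le KS$.

We have $w=\kappa_i*u_i$, where $\kappa(y)=Q^4\kappa_0(Qy)$ and $\kappa_0$ is a solenoidal Schwartz field with zero integral. So (8) gives
$$\|w\|_4\le CQ^{1-h}\le CSQ^m .\tag{10}$$

The enstrophy of the band, averaged over a length $\ell\in[1/Q,1]$, satisfies
$$\big\|g_\ell^2*|w|^2\big\|_2\le CS^2\ell^{-2m}.\tag{11}$$
Indeed, by (2) and Minkowski's inequality, the left side is at most $\int\|\tilde z_\ell(q)\|_4^2\,dq$. We split this integral in two.

For $q\in B_{3/4}$, the field $\tilde z_\ell(\cdot,q)$ is $z_\ell(\cdot,q)$ filtered by $\chi$. By (3) and (H3), these $q$ contribute at most $CQ^3Z^2\ell^{-2m}$.

For $q\notin B_{3/4}$, the field $\tilde z_\ell(\cdot,q)$ is $w$ filtered by $\hat g_\ell(k-q)\chi_1(k)$, where $\chi_1$ is a cut-off equal to 1 on $B_{3/8}$ and supported in $B_{1/2}$. On that support $|k-q|\ge|q-q_0|/3\ge Q/4$. Hence (3) gives
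$$\|\tilde z_\ell(q)\|_4\le C\ell^{3/2}e^{-c\ell^2|q-q_0|^2}\|w\|_4 .$$
By (10), these $q$ contribute at most $Ce^{-c(Q\ell)^2}S^2Q^{2m}\le CS^2\ell^{-2m}$. This proves (11).

Taking $\ell=1$ in (11) gives $\|w\|_2\le CS$.

### 3.2 Enstrophy-weighted velocity differences

We need to bound products of $w$ with velocity differences. Hölder's inequality and (10) would lose a factor $Q^m$. The loss is avoided because motions of size $\ell$ couple only to the enstrophy averaged over $\ell$.

Precisely, let $a$ be a filtered version of $u$ with spectrum in $|k|\le2/\ell$, where $1/Q\le\ell\le1$. Then
$$\|a\,w\|_2\le CS\ell^{-m}\|a\|_4 .\tag{12}$$

To prove this, take a real even Schwartz function $\psi$ with $\hat\psi=1$ on $|k|\le4$, and let $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$. Since $|a|^2=\psi_\ell*|a|^2$, homogeneity gives
$$\langle|a|^2|w|^2\rangle=\langle|a|^2\,(\psi_\ell*|w|^2)\rangle\le\|a\|_4^2\,\big\||\psi_\ell|*|w|^2\big\|_2 .$$
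The function $|\psi|$ is bounded by the convolution of $g_1^2$ with the integrable function $C(1+|y|)^{-4}$. So (12) follows from (11).

Now let $\bar u_\ell=\phi_\ell*u$, where $\phi$ is a real even Schwartz function of integral 1 with spectrum in the unit ball. By (8), $\|u-\bar u_\ell\|_4\le C\ell^h$. Set $\ell_j=2^{-j}\ell$, stop at the index $J$ with $\ell_J\in[1/Q,2/Q)$, and write
$$u-\bar u_\ell=(u-\bar u_{\ell_J})+\sum_{j<J}(\bar u_{\ell_{j+1}}-\bar u_{\ell_j}).$$
Apply (10) to the first term and (12) to the others. Since $h>m$,
$$\|(u-\bar u_\ell)w\|_2\le CS\sum_{j\le J}\ell_j^{h-m}\le CS\ell^{h-m}.$$

Finally, apply (12) to $a=\bar u_\ell-\bar u_\ell(\cdot-y)$, using (8), and to $a=\bar u_1$. Together with the last bound, this gives
$$\big\|(u(y)-\bar u_\ell(0))\,w(y)\big\|_2\le CS\ell^{h-m}(1+|y|/\ell),\qquad\|u\,w\|_2\le CSU .\tag{13}$$

### 3.3 Phase rotation of a windowed mode

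The dynamics enter through the following estimate. For $\varepsilon^{1/3}\le\ell\le1$ and every $\tau$,
$$\big\|z_\ell(x,q,\tau)-e^{-i\tau q\cdot u(x,0)}z_\ell(x,q,0)\big\|_{2,B}\le CQ|\tau|\,Z\,\ell^{h-m}.\tag{14}$$
We prove it at $x=0$, in four steps.

*Transport of $w$.* Convolve (5) with $\kappa$. The pressure drops out. With $\delta u=u(x-y)-u(x)$, incompressibility and $\int\nabla\kappa=0$ give the exact equation
$$\partial_tw+u\cdot\nabla w=\mathcal R,\qquad\mathcal R=-\int\partial_j\kappa_i(y)\,\delta u_i\,\delta u_j\,dy+\nu\Delta w+\kappa_i*f_i .\tag{15}$$
This is the commutator computation of Constantin, E and Titi [17]. Isett [9] used such commutators to bound derivatives along the flow.

By (8), the three terms of $\mathcal R$ have rms values at most $CQ^{2-2h}$, $C\nu Q^2S$ and $CQF$. Hence
$$\|\mathcal R\|_2\le C\varepsilon QS .\tag{16}$$

*Windowing.* Taking the transform (1) of (15) and integrating by parts gives
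$$(\partial_t+iq\cdot\bar u_\ell(0,t))\,\tilde z_\ell=\int e^{-iq\cdot y}\Big[g_\ell\mathcal R+w\,u\cdot\nabla g_\ell-ig_\ell\,w\,q\cdot\big(u(y,t)-\bar u_\ell(0,t)\big)\Big]dy .$$
Apply (2) to each term, taking the factor $q$ outside in the last one. Since $|B|\ge cQ^3$, (13) and (16) give
$$\big\|(\partial_t+iq\cdot\bar u_\ell)\tilde z_\ell\big\|_{2,B}\le CZ\big(\varepsilon Q+U/\ell+Q\ell^{h-m}\big)\le CQZ\ell^{h-m}.\tag{17}$$
The last inequality uses $U\le\varepsilon Q$ and $\varepsilon\le\ell^3$.

*Removal of the filter.* The difference $z_\ell-\tilde z_\ell$ is the convolution of $u$ with a solenoidal kernel. Its symbol contains the factor $(1-\chi(k))\hat g_\ell(k-q)$, which for $q\in B$ vanishes unless $|k-q|\ge Q/8$.

Since $Q\ell\ge Q^{2/3}$, (3) shows that this kernel and its first two derivatives have $L^1$ norms at most $CQ^{-10}$. By (5) and (7),
$$\|z_\ell-\tilde z_\ell\|_4\le CQ^{-9},\qquad\big\|(\partial_t+iq\cdot\bar u_\ell)(z_\ell-\tilde z_\ell)\big\|_2\le CQ^{-7}.\tag{18}$$
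So (17) also holds for $z_\ell$. Integrating it in time gives (14), but with the phase $\int_0^\tau q\cdot\bar u_\ell(0,t)\,dt$ in place of $\tau q\cdot u(0,0)$.

*Freezing of the velocity.* In (5) the pressure acts as an orthogonal projection on the nonlinear term, so it cannot increase its rms value. Also, the increments of $u\otimes u$ have rms value at most $2U\|\delta u\|_4$. Therefore
$$\|\partial_t\bar u_\ell\|_2\le C(U/\ell+\nu/\ell^2+F)\le CQ\varepsilon/\ell\le CQ\ell^2 .$$
The phase error $\theta=\int_0^\tau q\cdot(\bar u_\ell(0,t)-\bar u_\ell(0,0))\,dt$ thus satisfies $\|\theta\|_2\le C(Q\tau\ell)^2$. As $|e^{i\theta}-1|^2\le2|\theta|$, we get $\|e^{i\theta}-1\|_4\le CQ|\tau|\ell$.

Replacing $\bar u_\ell(0,0)$ by $u(0,0)$ changes the phase factor by at most $CQ|\tau|\ell^h$ in the same norm. Multiplying both errors by $\|z_\ell\|_4\le KZ\ell^{-m}$ completes the proof of (14).

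### 3.4 Shape of the Doppler line

Estimate (14) determines the correlation of the complex signal. For $\varepsilon^{1/3}\le\ell\le1$,
$$\Big|\big\langle z_1(\tau)z_1^*(0)\big\rangle_B-\big\langle|z_\ell|^2e^{-i\tau q\cdot u}\big\rangle_B\Big|\le CZ^2\Big(Q|\tau|\ell^{h-m}+\frac1{Q\ell}\Big).\tag{19}$$

To see this, note that for $|k|\le Q/2$ the averages of $\mathcal C_1$ over $B$ and over $B+k$ differ by at most $CZ^2|k|/Q$. By (9), larger $k$ contribute at most $CZ^2/Q$ to (4). Hence the band averages of $\mathcal C_1$ and $\mathcal C_\ell$ differ by at most $CZ^2/(Q\ell)$. The same splitting gives $\|z_\ell\|_{2,B}\le CZ$. Then (19) follows from (14) by the Cauchy–Schwarz inequality.

With $\ell=\varepsilon^{1/3}$ and $Q\tau$ bounded, the error in (19) is $o(Z^2)$ as $\varepsilon\to0$. The Doppler line is therefore asymptotically the distribution of $q\cdot u$, weighted by the local modal enstrophy $|z_\ell|^2$.

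If that weight is independent of $u$, and $u$ is Gaussian, we recover the sweeping model [2, 5] and the Gaussian line of [1]. In general, the mean and rms velocities read from the line are enstrophy-weighted values.

## 4. Time Correlations of the Modulus

### 4.1 Characteristic time

Let $Cov(\tau)$ be the average over $q\in B$ of $\langle\rho(q,\tau)\rho(q,0)\rangle-\langle\rho(q,0)\rangle^2$, and put
$$C_{\rho\rho}(\tau)=\frac{Cov(\tau)}{Cov(0)},\qquad d(\tau)=\|\rho(\tau)-\rho(0)\|_{2,B}.$$
In dimensional form, the main result is the following.

**Theorem.** *Let the flow satisfy (5) and (H1)–(H3), with $\varepsilon\le\varepsilon_0$. Then, for $QV|\tau|\le1$,*
$$c\,Z\,QV|\tau|\le d(\tau)\le C\,Z\,QV|\tau|,\tag{20}$$
$$c\,(QV\tau)^2\le1-C_{\rho\rho}(\tau)\le C\,(QV\tau)^2 .\tag{21}$$
*The upper bounds hold for all $\tau$. The constants $c,C,\varepsilon_0$ depend only on $K,h,m,\beta$.*

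The upper bound in (20) follows from (14) with $\ell=1$, since a phase factor does not change a modulus. In Sections 4.2 and 4.3 we prove that
$$d(\tau)\ge cZ\qquad\text{for }\tfrac12\le Q\tau\le1 .\tag{22}$$

This implies the rest of the theorem. For $0<Q\tau\le1$, let $n$ be the integer part of $1/(Q\tau)$, so that $\frac12\le nQ\tau\le1$. By stationarity and the triangle inequality,
$$d(\tau)\ge d(n\tau)/n\ge cZQ\tau .$$
As $d$ is even, this gives (20).

Next, $d(\tau)^2=2\,[Cov(0)-Cov(\tau)]\le4\,Cov(0)$. By (22) and (H3), $cZ^2\le Cov(0)\le K^2Z^2$. So (21) follows from (20).

### 4.2 Dephasing of two sub-volumes

Fix $\tau$ with $\frac12\le Q\tau\le1$. We first show that two small windows inside the scattering volume change their relative phase during this time.

Choose independently $q$ uniform in $B'=B_{\beta/2}$ and $x,x'$ uniform in the ball $|x|\le1/2$. In this section and the next, probabilities and the average $\langle\cdot\rangle_{B'}$ include these choices. For non-negative quantities, an average over $B'$ is at most 8 times the average over $B$.

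Let $\gamma=1/(24K)$. Call the point $x$ *good* if
$$|z_\ell(x,q,0)|\ge Z\ell^m\quad\text{and}\quad\big|z_\ell(x,q,\tau)-e^{-i\tau q\cdot u(x,0)}z_\ell(x,q,0)\big|\le\gamma Z\ell^m .$$
By (14) and Chebyshev's inequality, the second condition fails with probability at most $C\gamma^{-2}\ell^{2(h-2m)}$. Since $h>2m$, we can fix $\ell\le1/2$, depending only on $K,h,m,\beta$, so that this is at most $1/16$. We require $\varepsilon_0\le\ell^3$.

By (H3), $x$ is then good with probability at least $7/16$. Given the flow and $q$, the points $x$ and $x'$ are independent and have the same law. By Jensen's inequality, both are good with probability at least $49/256$.

Let $D=(q/|q|)\cdot(u(x,0)-u(x',0))$. By (H2), $\mathbb P(|D|\le1/K)\le1/16$. By (H1), $\mathbb P(|D|>2)\le1/16$. So with probability at least $17/256$, both points are good and $1/K<|D|\le2$.

On this event the angle $\vartheta=\tau|q|D$ satisfies $7/(16K)\le|\vartheta|\le9/4<\pi$. Therefore
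$$|e^{-i\vartheta}-1|\ge2|\vartheta|/\pi\ge1/(4K).$$

Consider the product
$$Y(t)=z_\ell(x,q,t)\,z_\ell^*(x',q,t).$$
On the same event, $Y(\tau)=Y(0)e^{-i\vartheta}(1+\gamma_1)(1+\gamma_2)$ with $|\gamma_1|,|\gamma_2|\le\gamma$. Hence
$$|Y(\tau)-Y(0)|\ge Z^2\ell^{2m}\Big(\frac1{4K}-3\gamma\Big)=\frac{Z^2\ell^{2m}}{8K}.$$
We conclude that
$$\big\langle|Y(\tau)-Y(0)|\big\rangle_{B'}\ge c_1Z^2,\qquad c_1=\frac{\ell^{2m}}{128K}.\tag{23}$$
No independence between the velocity and the vorticity has been used.

### 4.3 From relative phases to the modulus

It remains to show that (23) forces the modulus to change. The tool is analytic continuation of the intensity with respect to the position of the window. This device, combined with Hadamard's three-lines theorem, comes from Gabor phase retrieval (see Jaming and Rathmair [18], and also [19]). Homogeneity allows us to apply it directly to ensemble averages.

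For $s\in\mathbb R^3$, define
$$N(s)=\Big\langle\Big|\big[z_1(0,q+s,t)\,z_1^*(0,q-s,t)\big]_{t=0}^{t=\tau}\Big|\Big\rangle_B .$$
We claim that
$$N(s)\le e^{|s|^2}N(0)^{1/2}N(2s)^{1/2}.\tag{24}$$

For $\xi\in\mathbb C^3$, put
$$A(\xi,q,t)=\pi^{-3/4}\!\int e^{-(y-\xi)\cdot(y-\xi)/2-iq\cdot y}\,\Omega_\perp(y,t)\,dy,\qquad I(\xi,q,t)=A(\xi,q,t)\,A(\xi^*,q,t)^* .$$
After an integration by parts, $A$ is the integral of $u$ against a kernel that is an entire function of $\xi$ with values in $L^1(dy)$. So $A$ is entire for the norm $\|\cdot\|_{2,B}$, and $I$ is entire for the norm $\|\cdot\|_{1,B}$.

For real $x$ and $s$, expanding the square gives $A(x-is,q,t)=e^{|s|^2/2-iq\cdot x}z_1(x,q+s,t)$. Thus
$$I(x-is,q,t)=e^{|s|^2}z_1(x,q+s,t)\,z_1^*(x,q-s,t).$$

Let $\Phi(\zeta)=I(\zeta s,q,\tau)-I(\zeta s,q,0)$ for $\zeta\in\mathbb C$. By homogeneity, for real $a$ and $b$,
$$\|\Phi(a-ib)\|_{1,B}=e^{b^2|s|^2}N(bs).$$
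This does not depend on $a$, and it is bounded for $0\le b\le2$.

The three-lines theorem states that, for a bounded analytic function on a strip, the supremum on the middle line is at most the geometric mean of the suprema on the two edges. It extends to vector-valued functions by applying bounded linear functionals. On the strip $0\le b\le2$ it gives (24).

By (H3) and the Cauchy–Schwarz inequality, $N(0)=\langle|\rho(\tau)^2-\rho(0)^2|\rangle_B\le2KZ\,d(\tau)$. Likewise $N(2s)\le2K^2Z^2$ for $|s|\le Q/4$. Therefore
$$N(s)\le2e^{|s|^2}(KZ)^{3/2}d(\tau)^{1/2}\qquad(|s|\le Q/4).\tag{25}$$

We now express the small windows through the large one. For $\ell\le1/2$, the ratio $g_\ell(y-x)/g_1(y)$ is a Gaussian in $y$ of variance $\ell^2/(1-\ell^2)$. For $|x|\le1/2$ it equals $\int G_x(k)e^{-ik\cdot y}dk$, with $|G_x(k)|\le e^{-\ell^2|k|^2/2}$. Hence
$$z_\ell(x,q,t)=e^{iq\cdot x}\int G_x(k)\,z_1(0,q+k,t)\,dk .$$

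Insert this in both factors of $Y$, with integration variables $k$ and $k'$, and let $R\le\beta Q/2$. If $|k|,|k'|\le R$, then $B'+(k+k')/2\subset B$. The mean absolute change of $z_1(q+k)z_1^*(q+k')$, averaged over $B'$, is then at most $8N((k-k')/2)$, and (25) applies. For the other $k,k'$ we use (9). This gives
$$\big\langle|Y(\tau)-Y(0)|\big\rangle_{B'}\le C\ell^{-6}e^{R^2}Z^{3/2}d(\tau)^{1/2}+Z^2\,T(R),\tag{26}$$
where
$$T(R)=C\iint_{\max(|k|,|k'|)>R}(1+|k|)^4(1+|k'|)^4\,e^{-\ell^2(|k|^2+|k'|^2)/2}\,dk\,dk' .$$

The function $T$ depends neither on $Q$ nor on the flow, and it tends to zero as $R\to\infty$. Fix $R$ so that $T(R)\le c_1/2$. Then decrease $\varepsilon_0$ so that $\varepsilon_0\le\beta/(2R)$, which ensures $R\le\beta Q/2$. Comparing (23) with (26) gives
$$d(\tau)\ge c\,c_1^2\,\ell^{12}e^{-2R^2}Z .$$
This is (22), and the theorem is proved.

### 4.4 Scale dependence

Define $\tau_s$ by $1-C_{\rho\rho}(\tau)\sim\tau^2/(2\tau_s^2)$ as $\tau\to0$. This is legitimate because, by (21), the frequency spectrum of $\rho$ has a finite and non-zero second moment. For a Gaussian correlation curve, $\tau_s$ is its standard deviation, one of the two definitions used in [1]. The theorem gives
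$$\frac{c}{QV}\le\tau_s\le\frac{C}{QV}.\tag{27}$$
Bounds of the same form hold for the time at which $1-C_{\rho\rho}$ first reaches any fixed, sufficiently small level.

The exponent of $Q$ is thus exactly $-1$. Intermittency in the range $2m<h$ produces no correction, not even a logarithmic one. The turnover scaling $Q^{-2/3}$ is excluded.

The velocity in (27) is the difference across the scattering volume, as in the optical case [14]. In [1], $L$ was comparable to the integral scale $\ell_o$, so $V$ and $U_{rms}$ could not be told apart. Under Kolmogorov 1941 similarity, $K$ does not depend on $L$, and $V$ is of order $U_{rms}(L/\ell_o)^{1/3}$. As long as $\varepsilon\le\varepsilon_0$, (27) then gives
$$\tau_s\asymp\tau_{sweep}\,(\ell_o/L)^{1/3}.$$
This can be tested by changing the size of the transducers.

It follows that $\tau_s$ depends on the instrument, and should not be read as the life-time of vorticity events, as it was in [1]. The enstrophy of the band in the volume, $E(t)=\int g_1^2|w|^2dy$, lives much longer. By (15),
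$$\partial_tE=\int\big(|w|^2u\cdot\nabla g_1^2+2g_1^2\operatorname{Re}(w^*\mathcal R)\big)\,dy .$$
By (13) and (16), $\|\partial_tE\|_1\le C\varepsilon QS^2$. By (2), (18) and (H3), $\langle E\rangle\ge cS^2$ when $\varepsilon_0$ is small. Hence
$$\langle|E(\tau)-E(0)|\rangle\le C\varepsilon\,(|\tau|/\tau_s)\,\langle E\rangle .\tag{28}$$

During $\tau_s$, intensity is redistributed among wave-vectors while its total hardly changes. This agrees with the observation that the fast decay is absent from the cross-correlation of two distinct modes [11].

### 4.5 Reynolds dependence

The ratio $a(R_\lambda)=\tau_s/\tau_{sweep}$ was fitted in [1] by a power law with exponent close to $-1/4$. By (27),
$$c\,\frac{U_{rms}}{V}\le a(R_\lambda)\le C\,\frac{U_{rms}}{V}.\tag{29}$$
The lower bound also holds when $\tau_s$ is defined at half height, because the upper bound in (21) is valid at all lags.

The viscosity enters only through the condition $\varepsilon\le\varepsilon_0$. Consider flows with $R_\lambda\to\infty$ that satisfy this condition, with $K,h,m,\beta$ and $U_{rms}/V$ fixed. For such flows $a(R_\lambda)$ stays between two positive constants.

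The measured decrease must therefore be a finite Reynolds number effect, or reflect a change of geometry between the data sets, or signal that our hypotheses fail to hold uniformly in $R_\lambda$. The last possibility can be examined with equal-time data.

## 5. Concluding Remarks

We have derived the $1/Q$ law for the modulus of a vorticity mode from the Navier–Stokes equations and three equal-time hypotheses. Small parts of the scattering volume rotate in phase at their own Doppler frequencies, and analyticity forces the resulting dephasing to appear in the modulus. The upper and lower bounds match in their dependence on the lag, the wave-number and the velocity difference.

The result has limits. Like the Kolmogorov spectrum itself, (H1)–(H3) have not been proved for turbulence forced only at large scales, and a jet is only approximately homogeneous. The estimates are averages over a band of wave-vectors, and the lower bound relies on the Gaussian form of the window.

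The lower constant is also far too small for a numerical comparison with data. We therefore obtain neither the prefactor of $\tau_s$, nor the full shape of $C_{\rho\rho}$, nor an upper bound on its half-height time. Finally, (28) establishes the existence of a second, slower time, but does not show that it reaches the integral time observed in [1, 11].
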